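\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{A necessary and sufficient mixing condition for the asymptotic normality
of the Parzen-Rosenblatt estimator for random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the pairs formed by a strong mixing rate and a bandwidth sequence
which guarantee Parzen's central limit theorem for random fields on $\Z^d$ with
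uniformly bounded bivariate densities. Every bandwidth is allowed if and only if the
rate is $o(m^{-2d})$. For the rate $m^{-d\theta}$ with $\theta\leq2$, the exact
condition is $n^db_n^{2\theta-1}\to0$, so that small bandwidths make up for slow
mixing as long as $\theta>1$. We also obtain a Berry-Esseen bound which is optimal,
up to a constant factor, for every rate and every bandwidth. The upper bounds rely on
Stein's method and the counterexamples on a dead leaves model.\\
{\em Short title:} Sharp mixing conditions for kernel density estimation.
\end{abstract}

\section{Introduction and main results}
Let $(X_i)_{i\in\Z^d}$ be real random variables with a common density $f$, observed on
a finite set $\Lambda_n\subset\Z^d$ with $N_n$ elements. The estimator of Rosenblatt
\cite{Ros} and Parzen \cite{Parzen} with kernel $K$ and bandwidth $b_n$ is
$$
f_n(x)=\frac{1}{N_nb_n}\sum_{i\in\Lambda_n}K\left(\frac{x-X_i}{b_n}\right).
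$$
Write $s_n=(N_nb_n)^{1/2}$. For independent observations, the conditions $b_n\to0$ and
$s_n\to\infty$ imply that, for distinct points $x_1,\dots,x_k$,
\begin{equation}\label{limit}
s_n\big(f_n(x_j)-\E f_n(x_j)\big)_{1\leq j\leq k}
\xrightarrow[n\to\infty]{\mathcal L}\mathcal N(0,V),
\qquad V=\operatorname{diag}\Big(f(x_j)\int_\R K^2\Big).
\end{equation}
We ask how much dependence (\ref{limit}) can withstand. For two $\sigma$-algebras, let
$\alpha(\mathcal U,\mathcal V)$ be the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over
$A\in\mathcal U$ and $B\in\mathcal V$. With $|i|=\max_l|i_l|$, we work with the
coefficients
$$
\alpha_{1,\infty}(m)=\sup_{i\in\Z^d}\alpha\big(\sigma(X_i),\,\sigma(X_j\,;\,|j-i|\geq m)\big),
\qquad m\geq1.
$$

For strongly mixing sequences, asymptotic normality was studied by Robinson
\cite{Robinson} and by Bosq, Merlev\`ede and Peligrad \cite{BMP}. Dedecker and
Merlev\`ede \cite{DM} obtained it under Parzen's conditions on the bandwidth. For random
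fields, Tran \cite{Tran} used a blocking argument which restricts the bandwidth.
El Machkouri \cite{EM11} removed these restrictions, by adapting the Lindeberg method of
Dedecker \cite{Dedecker}, under the assumption
\begin{equation}\label{EM}
\sum_{m\geq1}m^{2d-1}\alpha_{1,\infty}(m)<\infty .
\end{equation}
His paper is our starting point. Condition (\ref{EM}) reappears in \cite{EGEM} for
deconvolution and, with pairwise coefficients, in \cite{LPS} for reversible Markov chains.
Rates of convergence in (\ref{limit}) are given in \cite{EM14} for functions of
i.i.d.\ fields, and in \cite{KLY} for mixing sequences with bounded joint densities of
higher order. All these conditions are sufficient ones. In this paper we find a
condition which is also necessary, together with the exact rate of convergence.

Our assumptions are the following.
\begin{itemize}
\item[\textbf{(A1)}] The density $f$ is continuous, positive and bounded.
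\item[\textbf{(A2)}] For $i\neq j$, the pair $(X_i,X_j)$ has a density $f_{i,j}$, and
$\sup_{i\neq j}\|f_{i,j}\|_\infty<\infty$.
\item[\textbf{(A3)}] $K$ is a probability density and $\int_\R K^2<\infty$.
\item[\textbf{(A4)}] $b_n\to0$ and $N_nb_n\to\infty$.
\end{itemize}
Assumptions \textbf{(A3)} and \textbf{(A4)} are in force in all the statements of this
section. Stationarity is not assumed. By a {\em rate} we mean a nonincreasing sequence
$a=(a(m))_{m\geq1}$ with limit zero. For $t,v,s>0$ we set
$$
\bar a(t)=a\big(\lceil t^{1/d}\rceil\big)\qquad\text{and}\qquad
I_a(v,s)=\int_v^{v+s}\bar a(t)\,dt .
$$

\begin{Th}\label{criterion}
Let $K$ be bounded, let $a$ be a rate, and consider the condition
\begin{equation}\label{C}
\lim_{n\to\infty}\ \frac1{b_n}\int_{\varepsilon/b_n}^{\varepsilon/b_n+\sqrt{N_nb_n}}
\bar a(t)\,dt=0\qquad\text{for every }\varepsilon>0 .
\end{equation}
\begin{itemize}
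\item[(i)] If $(\ref{C})$ holds, then $(\ref{limit})$ holds for every field which
satisfies {\bf(A1)}, {\bf(A2)} and $\alpha_{1,\infty}\leq a$, whatever the shape of
the sets $\Lambda_n$.
\item[(ii)] Suppose that $(\ref{C})$ fails and that $\Lambda_n=\{1,\dots,n\}^d$. For
every $f$ as in {\bf(A1)} and every $x\in\R$, there is a stationary ergodic field with
marginal density $f$ and continuous joint densities $f_{i,j}$, which satisfies
{\bf(A2)} and $\alpha_{1,\infty}\leq a$, and for which $(\ref{limit})$ fails at the
point $x$.
\end{itemize}
\end{Th}

\begin{Cor}\label{cor}
\begin{itemize}
\item[(i)] If $a(m)=o(m^{-2d})$, then $(\ref{C})$ holds for every bandwidth. Conversely,
if $N_n=n^d$ and $(\ref{C})$ holds for one bandwidth $b_n=N_n^{-\beta}$ with
$0<\beta\leq1/3$, then $a(m)=o(m^{-2d})$.
\item[(ii)] If $a(m)=Am^{-d\theta}$ with $A>0$ and $0<\theta\leq2$, then $(\ref{C})$
holds if and only if $N_nb_n^{2\theta-1}\to0$.
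\end{itemize}
\end{Cor}

Thus, while (\ref{EM}) requires $\theta>2$, any $\theta>1$ is enough for the bandwidths
$N_n^{-\beta}$ with $1/(2\theta-1)<\beta<1$. On the other hand, the usual choice
$N_n^{-1/5}$ does need the rate $o(m^{-2d})$.

We turn to the speed of convergence. Fix $x$, let
$\sigma_n^2=b_n^{-1}\Var K((x-X_0)/b_n)$, which tends to $f(x)\int K^2$, and let $\Phi$ be
the standard normal distribution function. Define
\begin{gather*}
D_n=\sup_{z\in\R}\left|\P\big(s_n(f_n(x)-\E f_n(x))\leq\sigma_nz\big)-\Phi(z)\right|,\\
\Gamma_a(b,s)=\inf_{v>0}\left\{vb+\frac{I_a(v,s)}{b}\right\}.
\end{gather*}

\begin{Th}\label{BE}
Let $K$ be bounded, let $f$ satisfy {\bf(A1)} and let $\kappa>\|f\|_\infty^2$. Denote by
$\mathcal C(a)$ the class of fields with marginal density $f$ such that
$f_{i,j}\leq\kappa$ for all $i\neq j$ and $\alpha_{1,\infty}\leq a$. There are positive
constants $c$ and $C$, depending only on $d,f,x,K,\kappa$, such that for every rate $a$
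and every $n$ with $b_n\leq c$ and $s_n\geq C$,
$$
\sup_{\mathcal C(a)}D_n\leq C\left(\frac1{s_n}+\Gamma_a(b_n,s_n)\right).
$$
If moreover $\Lambda_n=\{1,\dots,n\}^d$, then
$$
\sup_{\mathcal C(a)}D_n\geq c\,\min\left\{1,\ \frac1{s_n}+\Gamma_a(b_n,s_n)\right\},
$$
even when the supremum is restricted to stationary ergodic fields.
\end{Th}

In the two situations of Corollary \ref{cor}, the kernel need not be bounded.

\begin{Th}\label{L2}
Assume {\bf(A1)}--{\bf(A4)}. Then $(\ref{limit})$ holds in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha_{1,\infty}(m)=o(m^{-2d})$;
\item[(ii)] $\alpha_{1,\infty}(m)=O(m^{-d\theta})$ with $1<\theta\leq2$, and
$N_nb_n^{2\theta-1}\to0$.
\end{itemize}
\end{Th}

Finally, no positive rate, however fast, can replace the uniformity in \textbf{(A2)}.

\begin{Prop}\label{unif}
Let $K$ be bounded, $\Lambda_n=\{1,\dots,n\}^d$, $x\in\R$, let $f$ satisfy {\bf(A1)} and
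let $a$ be a positive rate. There is a stationary ergodic field with marginal density
$f$ and $\alpha_{1,\infty}\leq a$, such that each $f_{i,j}$ is continuous and bounded,
and for which $(\ref{limit})$ fails at $x$.
\end{Prop}

\noindent\textbf{Remark 1.} The theorem of \cite{EM11} is stated for joint densities which
are merely continuous. Its proof uses a local bound on them which is uniform in the lag,
and Proposition \ref{unif} shows that some such hypothesis has to be added. A uniform
bound is assumed explicitly in \cite{BMP} and \cite{EM14}. When $K$ has compact support,
Theorems \ref{criterion}(i) and \ref{L2} need the bounds in \textbf{(A1)} and
\textbf{(A2)} only on $O$ and $O\times O$, where $O$ is a neighbourhood of
$\{x_1,\dots,x_k\}$. Indeed, for large $n$ these bounds are only used to integrate
functions which vanish outside $O$. So Theorem \ref{L2}(i) contains the theorem of
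\cite{EM11}, read with this uniformity.

\medskip
\noindent\textbf{Remark 2.} For $a(m)=m^{-d\theta}$ with $\theta>1$, the optimal order in
Theorem \ref{BE} is, as long as it is less than one,
\begin{equation}\label{polyrate}
(N_nb_n)^{-1/2}+\min\left\{b_n^{1-2/\theta},\
\big(N_nb_n^{2\theta-1}\big)^{1/(2\theta+2)}\right\}.
\end{equation}
In Theorem \ref{L2}(ii) we have $N_nb_n^3\to0$. Hence $\E f_n(x_j)$ can be replaced there
by $f(x_j)$ if $f$ is Lipschitz and $\int|u|K(u)\,du<\infty$.

\medskip
\noindent\textbf{Remark 3.} For $d=1$, the rate $o(m^{-2})$ goes back to \cite{Robinson}
(see also \cite{DM}), and we claim no novelty for its sufficiency with bounded kernels.
Our converse statements concern the limit law in (\ref{limit}) and the coefficients
$\alpha_{1,\infty}$. They are not claimed for the larger coefficients which compare the
whole past and the whole future of a sequence.

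\section{Proofs}
Stein's method was applied to mixing fields by Bolthausen \cite{Bolthausen}. We combine it
with the telescoping of the sites by order of distance used in \cite{Dedecker} and
\cite{EM11}. The point is to stop the telescoping after about $s_n$ terms, which produces
the upper limit of the integral in (\ref{C}). The monotonicity argument leading to the
Kolmogorov distance is the usual one for bounded summands (see \cite{CGS}). The
counterexamples use a lattice version of Matheron's dead leaves model \cite{Matheron}. They
superpose independent layers at widely separated scales, a familiar device in the theory
of mixing (see Herrndorf \cite{Herrndorf}).

All the lemmas are proved in the annex. We often drop the index $n$, and we write $\alpha$
for $\alpha_{1,\infty}$. The positive constants $c$ and $C$ may change from line to line.
For a function $G$ on $\R$, the norms $\|G\|_p$ refer to Lebesgue measure, and
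$\widetilde G=G-\E G(X_0)$. We use the classical inequality (see \cite{Doukhan})
\begin{equation}\label{cov}
|\Cov(U,U')|\leq4\,\alpha(\sigma(U),\sigma(U'))\,\|U\|_\infty\|U'\|_\infty .
\end{equation}
Under \textbf{(A1)} and \textbf{(A2)}, we clearly have, for $i\neq j$,
\begin{equation}\label{moments}
\E|\widetilde G(X_i)|\leq C\|G\|_1,\qquad
\E|\widetilde G_1(X_i)\widetilde G_2(X_j)|\leq C\|G_1\|_1\|G_2\|_1 .
\end{equation}

\subsection{Normal approximation}
\begin{Prop}\label{stein}
Suppose that $\alpha\leq a$. Let $\Lambda\subset\Z^d$ have $N$ elements, and let $b>0$
satisfy $s=(Nb)^{1/2}\geq1$. For $i\in\Lambda$, let $Y_i$ be a centered function of $X_i$.
Assume that $\sum_i\E Y_i^2=1$ and that, for some constant $B$ and all $i\neq j$,
$$
|Y_i|\leq B/s,\qquad\E|Y_i|\leq Bb/s,\qquad\E|Y_iY_j|\leq Bb^2/s^2 .
$$
Then $W=\sum_iY_i$ satisfies
$\sup_z|\P(W\leq z)-\Phi(z)|\leq C(s^{-1}+\Gamma_a(b,s))$, where $C$ depends only on $d$
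and $B$.
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{stein}}. Fix $v>0$ and put
$\gamma=vb+I_a(v,s)/b$. It suffices to obtain the bound $C(s^{-1}+\gamma)$, and we may
assume that $\gamma\leq1$. Let $Y_j=0$ for $j\notin\Lambda$, $\beta=B/s$ and
$r=\lceil(2v)^{1/d}\rceil$. For $i\in\Lambda$, write $W=Y_i+R_i+W_i$ with
$$
R_i=\sum_{0<|j-i|<r}Y_j\qquad\text{and}\qquad W_i=\sum_{|j-i|\geq r}Y_j .
$$
The sum $R_i$ has at most $Cv$ terms (it is empty if $2v\leq1$). Consequently,
\begin{equation}\label{near}
\sum_{i\in\Lambda}\E|Y_iR_i|\leq C\gamma\qquad\text{and}\qquad
\P(|R_i|>\beta)\leq\E|R_i|/\beta\leq C\gamma .
\end{equation}

Enumerate $\{j\in\Z^d\,;\,|j-i|\geq r\}$ as $j_1,j_2,\dots$ in such a way that
$r_l=|j_l-i|$ is nondecreasing. We have $r_1=r$, $r_l^d\geq2v$ and $(3r_l)^d\geq l$. Hence
$r_l^d\geq v+c_dl$ with $c_d=3^{-d}/2$. Let $L=\lceil s\rceil$, so that $c_dL\leq s$. Since
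$\bar a$ is nonincreasing,
\begin{equation}\label{sum}
\sum_{l=1}^La(r_l)\leq\sum_{l=1}^L\bar a(v+c_dl)\leq\frac{I_a(v,s)}{c_d}\leq Cb\gamma .
\end{equation}
In particular, $a(r)\leq Cb\gamma$ and $a(r_{L+1})\leq Cb\gamma/s$.

Let $\phi$ be a $1$-Lipschitz function with $|\phi|\leq1$, and let
$W_{i,l}=\sum_{m\geq l}Y_{j_m}$. Then
$$
\phi(W_i)=\sum_{l=1}^L\big(\phi(W_{i,l})-\phi(W_{i,l+1})\big)+\phi(W_{i,L+1}).
$$
The $l$th difference is bounded by $\beta$ and depends only on sites at distance at least
$r_l$ from $i$. The last term is bounded by $1$ and depends only on sites at distance at
least $r_{L+1}$. By (\ref{cov}) and (\ref{sum}),
$$
|\E Y_i\phi(W_i)|\leq4\beta^2\sum_{l=1}^La(r_l)+4\beta a(r_{L+1})
\leq\frac{Cb\gamma}{s^2}=\frac{C\gamma}N .
$$
Together with the first part of (\ref{near}), this gives
\begin{equation}\label{identity}
\Big|\E W\phi(W)-\sum_{i\in\Lambda}\E Y_i\big(\phi(W_i+Y_i)-\phi(W_i)\big)\Big|
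\leq C\gamma .
\end{equation}
The sum in (\ref{identity}) is at most $1$. Choosing for $\phi$ the function
$\phi_0(w)=\max(-1,\min(w,1))$, we get $\E|W|\leq1+\E W\phi_0(W)\leq C$.

Now fix $z$, and let $\phi$ be the bounded solution of Stein's equation
$\phi'(w)=w\phi(w)+\ind_{\{w\leq z\}}-\Phi(z)$. By Lemma 2.3 of \cite{CGS}, we have
$|\phi|\leq1$ and $|\phi'|\leq1$, and $H(w)=w\phi(w)$ is nondecreasing with $|H|\leq1$. Put
$\Psi(w)=H(w+\beta)+\ind_{\{w\leq z+\beta\}}$. As $|Y_i|\leq\beta$,
$$
Y_i\big(\phi(W_i+Y_i)-\phi(W_i)\big)=Y_i^2\int_0^1\phi'(W_i+tY_i)\,dt
\leq Y_i^2\big(\Psi(W_i)-\Phi(z)\big).
$$
By (\ref{cov}), $|\Cov(Y_i^2,\Psi(W_i))|\leq8\beta^2a(r)\leq C\gamma/N$. Moreover,
$|W-W_i|\leq2\beta$ on the event $\{|R_i|\leq\beta\}$, so that by (\ref{near})
$$
\E\Psi(W_i)\leq\E H(W+3\beta)+\P(W\leq z+3\beta)+C\gamma .
$$
Since $\sum_i\E Y_i^2=1$, inequality (\ref{identity}) yields
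$$
\E H(W)\leq\E H(W+3\beta)+\P(W\leq z+3\beta)-\Phi(z)+C\gamma .
$$
We have $|H(w+3\beta)-H(w)|\leq3\beta(1+|w|)$ and $\E|W|\leq C$. Replacing $z$ by
$z-3\beta$, we obtain $\P(W\leq z)\geq\Phi(z)-C(\beta+\gamma)$ for every $z$. The same
inequality for $-W$ provides the upper bound. \hfill$\square$

\begin{lemma}\label{variance}
Assume {\bf(A1)} and let $K\in L^1(\R)\cap L^2(\R)$. If $x_1,\dots,x_k$ are distinct and
$G(y)=\sum_j\lambda_jK((x_j-y)/b)$, then $b^{-1}\Var G(X_0)$ tends to
$\sum_j\lambda_j^2f(x_j)\int K^2$ as $b\to0$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{criterion}(i) and of the upper bound in Theorem
\ref{BE}}. Take $G$ as in Lemma \ref{variance}, with $(\lambda_j)\neq0$, and set
$Y_i=\widetilde G(X_i)/(N\Var G(X_0))^{1/2}$. For small $b$ we have $\|G\|_\infty\leq C$,
$\|G\|_1\leq Cb$ and $\Var G(X_0)\geq cb$. By (\ref{moments}), Proposition \ref{stein}
applies with a constant $B$ which does not depend on $n$. For $k=1$, this is the upper
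bound in Theorem \ref{BE}. Under (\ref{C}), the choice $v=\varepsilon/b_n$ shows that
$\limsup_n\Gamma_a(b_n,s_n)\leq\varepsilon$ for every $\varepsilon>0$. Thus (\ref{limit})
follows from Lemma \ref{variance} and the Cram\'er-Wold device. Note that the
normalization $\int K=1$ was not used. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor} and of (\ref{polyrate})}. If
$a(m)=o(m^{-2d})$, then $\int_v^\infty\bar a=o(1/v)$, which implies (\ref{C}). If
$b_n=n^{-d\beta}$ with $\beta\leq1/3$, then $s_n\geq1/b_n$, hence
$I_a(1/b_n,s_n)\geq\bar a(2/b_n)/b_n$. So (\ref{C}) gives $\bar a(2/b_n)=o(b_n^2)$. Since
$\bar a$ is monotone and $b_{n+1}/b_n\to1$, we get $a(m)=\bar a(m^d)=o(m^{-2d})$.

If $a(m)=Am^{-d\theta}$ and $v\geq1$, then $I_a(v,s)\geq cv^{-\theta}\min(v,s)$, and the
reverse inequality holds, with another constant, when $\theta>1$. So
$b^{-1}I_a(\varepsilon/b,s)$ is at least of order $\min(b^{\theta-2},sb^{\theta-1})$, and
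exactly of this order when $\theta>1$. This proves (ii), because $b^{\theta-2}\geq1$ and
because $sb^{\theta-1}\to0$ forces $\theta>1$. Formula (\ref{polyrate}) follows by
minimizing $vb+v^{1-\theta}/b$ and $vb+sv^{-\theta}/b$ over $v\geq1$. The values $v<1$
give at least $c/b$ and play no role. \hfill$\square$

\subsection{Unbounded kernels}
The next inequality requires nothing beyond square integrability.

\begin{lemma}\label{L2variance}
Assume {\bf(A1)}, {\bf(A2)} and $\alpha(m)=O(m^{-2d})$. There is a constant $C$ such that
$\Var\big(\sum_{i\in\Lambda}G(X_i)\big)\leq C|\Lambda|\,\|G\|_2^2$ for all $G\in L^2(\R)$ and
all finite $\Lambda\subset\Z^d$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{L2}}. For large $M\geq1$, let
$K^M=K\ind_{\{K>M\}}$. By Theorem \ref{criterion}(i) and Corollary \ref{cor}, the convergence
(\ref{limit}) holds for the bounded kernel $K-K^M$. Also $\|K^M\|_2\to0$ as $M\to\infty$. Fix
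$x$, and let $G(y)=K^M((x-y)/b)$ and $W=s^{-1}\sum_{i\in\Lambda}\widetilde G(X_i)$. It is
enough to prove that
\begin{equation}\label{remainder}
\limsup_{n\to\infty}\E\min(W^2,|W|)\leq C\|K^M\|_2^2
\end{equation}
with $C$ independent of $M$. In case (i), this follows from Lemma \ref{L2variance}.

In case (ii), write $G=\sum_{l\geq0}G_l$ with $G_l=G\ind_{\{2^l<G\leq2^{l+1}\}}$, and note that
$\min(W^2,|W|)=W\phi_0(W)$. Given $i$ and $l$, remove from $W$ the sites at distance less
than $\lceil(2^l/b)^{1/d}\rceil$ from $i$. There are at most $C2^l/b$ of them. By
(\ref{cov}) and (\ref{moments}),
$$
|\E\widetilde G_l(X_i)\phi_0(W)|\leq C2^l\Big(\frac b{2^l}\Big)^{\theta}
+\frac1s\E|\widetilde G_l(X_i)\widetilde G(X_i)|+\frac{C2^l}{sb}\|G_l\|_1\|G\|_1 .
$$
We have $\sum_l\E|\widetilde G_l(X_i)\widetilde G(X_i)|\leq4\E G^2(X_i)$,
$\sum_l2^l\|G_l\|_1\leq\|G\|_2^2=b\|K^M\|_2^2$ and $\|G\|_1\leq b$. Summing over $l$ and $i$,
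and using $\theta>1$, we find
$$
\E W\phi_0(W)\leq Csb^{\theta-1}+C\|K^M\|_2^2 .
$$
Since $(sb^{\theta-1})^2=Nb^{2\theta-1}\to0$, this proves (\ref{remainder}). \hfill$\square$

\subsection{Counterexamples and lower bounds}
From now on, $\Lambda=\{1,\dots,n\}^d$, the kernel is bounded, $f$ and $x$ are fixed, and
$K_b(y)=K((x-y)/b)$. Choose a continuous probability density $g$, with compact support in
$\R\setminus\{0\}$, such that $\mu=\int gK>0$. Let $g_b(y)=b^{-1}g((x-y)/b)$. By
\textbf{(A1)}, there is $C_0\geq1$ such that
\begin{equation}\label{C0}
b\,g_b\leq C_0f\qquad\text{for all }b\leq1 .
\end{equation}
The idea is to create rare clusters of at most about $s$ observations with density $g_b$,
without changing the marginal law.

\medskip
\noindent{\em Layers.} Let $b\leq1$, $s=(n^db)^{1/2}\geq2$ and $0<\delta\leq1$. Consider
finitely many {\em shapes} $S\subset\{0,\dots,\lfloor n/2\rfloor\}^d$ with $|S|\geq2$, and
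positive weights $\pi_S$ with sum $1$. Put
$$
\rho_S=\frac{\min(|S|,s)}{2|S|}\qquad\text{and}\qquad p_S=\frac{\delta b}{|S|\rho_S^2},
$$
and suppose that $p_S\leq1/2$ for every $S$. Observe that
\begin{equation}\label{param}
\rho_S\leq1/2,\qquad1\leq|S|\rho_S\leq s,\qquad p_S\rho_S\leq\delta b .
\end{equation}
A {\em leaf} is a pair $(j,S)$ with $j\in\Z^d$, and it covers the set $j+S$. Each leaf
receives an exponential time with parameter $\pi_S/|S|$ and a Bernoulli mark with mean
$p_S$, all these variables being independent. A site $i$ is {\em attached} to the earliest
leaf which covers it. The parameters of the leaves covering $i$ add up to $1$, so this leaf
has shape $S$ with probability $\pi_S$. If it has shape $S$ and mark $e$, we set
$$
\zeta_i=\rho_S(e-p_S).
$$
We call this system a {\em layer} with parameters $(n,b,\delta)$. The field $\zeta$ is
stationary and centered, it has a finite range of dependence, and
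$-\delta b\leq\zeta_i\leq1/2$. We set
\begin{equation}\label{omega}
\omega^2=\E\zeta_0^2\leq\frac{\delta b}{\min_S|S|},\qquad
q(r)=\sum_{S\,:\,\diam S\geq r}\pi_Sp_S\rho_S\leq\delta b .
\end{equation}

\begin{lemma}\label{shapes}
Let $b$ be small enough and $s$ large enough, in terms of $d$ only. Let $a$ be a rate, and
let $0<v\leq1/b$ satisfy $I_a(v,s)\geq2\delta b$. Then there is a layer with parameters
$(n,b,\delta)$ whose shapes are cubes $\{0,\dots,m\}^d$ with $m^d>v$, and such that
$$
q\leq a,\qquad\omega^2\leq\delta b/v,\qquad\max_Sp_S\leq C(b+s^{-2}).
$$
\end{lemma}

The effect of a layer on the estimator is described by the following lemma. Here
$\Var_F(K_b)$ is the variance of $K_b$ under the density $F$.

\begin{lemma}\label{charfun}
There are $t_0,c_1>0$, depending only on $d$, $K$ and $g$, with the following property.
Let $\zeta$ be a layer with $b\|f\|_\infty\leq\mu/2$. Let $(F_i,\eta_i)_{i\in\Lambda}$ be
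independent of the layer, where $F_i$ is a random probability density,
$\eta_i\in\{0,1\}$ and $\P(\eta_i=0)\leq1/4$. Suppose that, given all these variables, the
$X_i$ are independent with densities $F_i+\eta_i\zeta_i(g_b-f)$. Put
$\Sigma=s^{-2}\sum_{i\in\Lambda}\Var_{F_i}(K_b)$. Then, for $0\leq t\leq t_0$ and
$\sigma\geq0$,
$$
\Big|\E\exp\Big(\frac{\ii t}s\sum_{i\in\Lambda}K_b(X_i)\Big)\Big|
\leq e^{-\sigma^2t^2/2}(1-c_1\delta t^2)+\E|\Sigma-\sigma^2|+\frac{\sigma^2}{s^2}.
$$
\end{lemma}

\noindent{\em Superposition.} Let $(\zeta^{(k)})_{k\geq1}$ be a finite or infinite sequence of
independent layers with parameters $(n_k,h_k,\delta)$. We write $\omega_k$, $q_k$ and
$p_S^{(k)}$ for the quantities attached to the $k$th layer. To make the joint densities
continuous, we add a corrector to each layer. Let $(U_i^{(k)})_{i,k}$ be independent
uniform variables, independent of the layers. Let $L_k=(2k+1)^d$, let $A_i^{(k)}$ be the
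event that $U_i^{(k)}=\min_{|j-i|\leq k}U_j^{(k)}$, and, for some $\tau_k\geq0$, set
$$
\xi_i^{(k)}=\tau_k\big(L_k\ind_{A_i^{(k)}}-1\big).
$$
Let $\eta_i^{(k)}$ be the indicator of the event that $\zeta_i^{(l)}<0$ for all $l<k$, and
define
\begin{equation}\label{field}
Z_i^{(k)}=\eta_i^{(k)}\big(\zeta_i^{(k)}+\xi_i^{(k)}\big),\qquad
F_i^*=f+\sum_kZ_i^{(k)}(g_{h_k}-f).
\end{equation}
We assume that the functions $g_{h_k}$ have disjoint supports and that
\begin{equation}\label{H}
\delta\leq\frac1{8C_0},\qquad\tau_k\leq\frac{h_k}{8C_0},\qquad
\sum_kL_kh_k\leq\frac14,\qquad\sum_k\max_Sp_S^{(k)}\leq\frac14 .
\end{equation}

\begin{lemma}\label{structure}
The $F_i^*$ are probability densities. Given the layers and the correctors, let the $X_i$
be independent with densities $F_i^*$. Then $(X_i)_{i\in\Z^d}$ is stationary and ergodic,
its marginal density is $f$, and
\begin{equation}\label{mixing}
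\alpha(r)\leq\sum_k\big(q_k(r)+\tau_k\ind_{\{r\leq2k\}}\big).
\end{equation}
For $u\neq0$, we have
\begin{equation}\label{joint}
f_{0,u}(y,z)=f(y)f(z)+\sum_kc_k(u)\,(g_{h_k}-f)(y)\,(g_{h_k}-f)(z),
\end{equation}
where $|c_k(u)|\leq|\E\zeta_0^{(k)}\zeta_u^{(k)}+\E\xi_0^{(k)}\xi_u^{(k)}|\leq\omega_k^2+\tau_k^2$.
Moreover, $\E\xi_0^{(k)}\xi_u^{(k)}=-\tau_k^2$ if $0<|u|\leq k$. For every $k_0$, the part
$k\geq k_0$ of the series in $(\ref{joint})$ is bounded in absolute value by
\begin{equation}\label{tail}
(\|g\|_\infty+\|f\|_\infty)^2\sup_{k\geq k_0}h_k^{-2}|c_k(u)| .
\end{equation}
\end{lemma}

\begin{lemma}\label{failure}
Let $(b_n)$ satisfy {\bf(A4)} and fix $0<\delta\leq1/(8C_0)$. Suppose that, for each $k$
and for infinitely many $n$, we are given a layer with parameters $(n,b_n,\delta)$ and a
number $0\leq\tau\leq b_n/(8C_0)$, with $\max_Sp_S\to0$ as $n\to\infty$. Take for
$\zeta^{(k)}$ and $\tau_k$ those given for $n=n_k$, so that $h_k=b_{n_k}$. If each $n_k$ is
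large enough in terms of $k$ and of the previous choices, then the $g_{h_k}$ have disjoint
supports, $(\ref{H})$ holds, and $(\ref{limit})$ fails at $x$ for the field of Lemma
\ref{structure}.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{criterion}(ii)}. As (\ref{C}) fails and $I_a(v,s)$ is
nonincreasing in $v$, there are $0<\varepsilon\leq1$ and $0<\delta\leq\varepsilon/(8C_0)^2$
such that
$$
I_{a/2}(\varepsilon/b_n,s_n)\geq2\delta b_n
$$
for infinitely many $n$. In particular, $a$ is positive. For these $n$, when large, Lemma
\ref{shapes} with the rate $a/2$ and $v=\varepsilon/b_n$ provides a layer such that
$q\leq a/2$ and $\omega\leq b_n/(8C_0)$. We apply Lemma \ref{failure} with
$\tau_k=\omega_k$. Setting $n_0=2$, we require in addition that
$$
n_k\geq n_{k-1}+2\qquad\text{and}\qquad h_k\leq2^{-k-1}a(n_{k-1}).
$$
Then (\ref{limit}) fails at $x$, and it remains to check the properties of the field.

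Fix $r\geq1$. We have $q_k(r)=0$ if $n_k<r$, and at most one $k$ satisfies
$n_{k-1}<r\leq n_k$. Also, $r\leq2k$ implies $r\leq n_{k-1}$. By (\ref{omega}) and
(\ref{mixing}),
$$
\alpha(r)\leq\frac{a(r)}2+\sum_{k\,:\,n_{k-1}\geq r}(\delta h_k+\tau_k)
\leq\frac{a(r)}2+\sum_{k\geq1}2^{-k-1}a(r)=a(r).
$$
Since $|c_k(u)|\leq2\omega_k^2\leq h_k^2$, assumption \textbf{(A2)} follows from (\ref{tail}).

Finally, fix $u\neq0$ and let $\epsilon_k=d|u|(h_k/\varepsilon)^{1/d}$, which tends to zero.
In the $k$th layer, among the leaves of a given shape $S$ which cover one of the sites $0$
and $u$, a proportion at least $1-\epsilon_k$ also cover the other one. Hence the parameters
of all the leaves covering $0$ or $u$ add up to at most $1+\epsilon_k$. The probability
$P_S$ that $0$ and $u$ are attached to the same leaf of shape $S$ therefore lies between
$\pi_S(1-\epsilon_k)/(1+\epsilon_k)$ and $\pi_S$. Now
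$$
\E\zeta_0^{(k)}\zeta_u^{(k)}=\sum_SP_S\,p_S(1-p_S)\rho_S^2\qquad\text{and}\qquad
\omega_k^2=\sum_S\pi_S\,p_S(1-p_S)\rho_S^2 .
$$
For $k\geq|u|$ the corrector contributes $-\omega_k^2$, so that
$|c_k(u)|\leq2\epsilon_k\omega_k^2=o(h_k^2)$. By (\ref{tail}), the series (\ref{joint})
converges uniformly, and $f_{0,u}$ is continuous. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{unif}}. Let $\delta=1/(8C_0)$, $\tau_k=0$ and
$u_k=(k,0,\dots,0)$. Give the $k$th layer the single shape $S=\{0,u_k\}$, for which
$p_S=2\delta h_k$. Apply Lemma \ref{failure}, requiring also that $h_k\leq2^{-k}a(k)$. By
(\ref{mixing}), $\alpha(r)\leq\sum_{k\geq r}h_k\leq a(r)$. For $u\neq0$, we have $c_k(u)=0$
unless $u=\pm u_k$. So the series (\ref{joint}) has at most one nonzero term, and $f_{0,u}$
is continuous and bounded. \hfill$\square$

\medskip
\noindent\textbf{Proof of the lower bound in Theorem \ref{BE}}. Let $\varphi$ be the
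characteristic function of $s(f_n(x)-\E f_n(x))$. Fix a smooth probability density $w$ with
compact support in $(0,t_0)$. The function $y\mapsto\int w(t)e^{\ii ty}dt$ has an integrable
derivative, so an integration by parts gives
\begin{equation}\label{smoothing}
\Big|\int w(t)\big(\varphi(t)-e^{-\sigma_n^2t^2/2}\big)dt\Big|\leq CD_n .
\end{equation}
The i.i.d.\ field with density $f$ belongs to $\mathcal C(a)$. For this field, Taylor's
formula gives, uniformly in $t\in[0,t_0]$,
$$
\varphi(t)=\exp\Big(-\frac{\sigma_n^2t^2}2-\frac{\ii t^3m_3}{6s}+O(s^{-2})\Big),
\qquad m_3=b^{-1}\E\widetilde K_b(X_0)^3 .
$$
As $b\to0$, $m_3$ tends to $f(x)\int K^3>0$. Taking imaginary parts in (\ref{smoothing}), we
obtain $D_n\geq c/s$ for small $b$ and large $s$.

Next, suppose that $\gamma=\min(1,\Gamma_a(b,s))$ is positive, and let $v=\gamma/(2b)$. By
the definition of $\Gamma_a$, we have $I_a(v,s)\geq\gamma b/2$. Let $\delta=c_0\gamma$ with
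$0<c_0\leq1/(8C_0)$. Consider the field of Lemma \ref{structure} built from the single layer
given by Lemma \ref{shapes}, with $\tau_1=0$. It satisfies $\alpha\leq a$ and
$\omega^2\leq2c_0b^2$. By (\ref{tail}), it belongs to $\mathcal C(a)$ if $c_0$ is small enough
in terms of $\kappa$, $f$ and $g$. Lemma \ref{charfun}, with $F_i=f$, $\eta_i=1$ and
$\sigma^2=\Sigma=\sigma_n^2$, gives
$$
\operatorname{Re}\varphi(t)-e^{-\sigma_n^2t^2/2}\leq-c\gamma t^2+Cs^{-2}.
$$
By (\ref{smoothing}), $D_n\geq c\gamma-Cs^{-2}$ for this field. The larger of our two lower
bounds is at least a constant multiple of $s^{-1}+\gamma$. \hfill$\square$

\section{Annex}
{\em Proof of Lemma \ref{variance}}. We have $(\E G(X_0))^2=O(b^2)$ and
$$
\frac1b\E G^2(X_0)=\sum_{j,l}\lambda_j\lambda_l\int K(u)K\Big(u+\frac{x_l-x_j}b\Big)
f(x_j-bu)\,du .
$$
For $j=l$, the integral tends to $f(x_j)\int K^2$ by dominated convergence. For $j\neq l$ it
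tends to zero, because $K\in L^2$ implies that $\int|K(u)K(u+t)|\,du\to0$ as
$|t|\to\infty$. \hfill$\square$

\medskip
\noindent{\em Proof of Lemma \ref{L2variance}}. We may assume that $G\geq0$ and
$\|G\|_2>0$. Let $Q$ be the nonincreasing rearrangement of $G$ on $(0,\infty)$, and let
$H(u)=u^{-1}\int_0^uQ$. Then $H$ is nonincreasing, $Q\leq H$, and
$\int(G-Q(u))_+\leq uH(u)$. Put $e_l=2^{-ld/2}H(2^{-ld})$ for $l\geq0$. By Hardy's
inequality $\int H^2\leq4\int Q^2$,
\begin{equation}\label{hardy}
\sum_{l\geq0}e_l^2\leq2\int_0^1H^2\leq8\|G\|_2^2 .
\end{equation}

Fix $l$ and let $m=2^{ld}$. Split $G=G_1+G_2$ with $G_1=\min(G,Q(1/m))$, so that
$$
\|G_1\|_\infty\leq m^{1/2}e_l\qquad\text{and}\qquad\|G_2\|_1\leq m^{-1/2}e_l .
$$
Fix $i\in\Lambda$ and let $J=\{j\in\Lambda\,;\,2^l\leq|j-i|<2^{l+1}\}$. We have $|J|\leq4^dm$
and $\alpha(2^l)\leq Cm^{-2}$. By (\ref{cov}) and by \textbf{(A2)} respectively,
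\begin{equation}\label{pure}
\sum_{j\in J}\Cov(G_1(X_i),G_1(X_j))\leq Ce_l^2,\qquad
\sum_{j\in J}\Cov(G_2(X_i),G_2(X_j))\leq Ce_l^2 .
\end{equation}

For the mixed terms, let
$$
S=\sum_{j\in J}G_2(X_j)\qquad\text{and}\qquad
T=\sum_{j,j'\in J,\ j\neq j'}G_2(X_j)G_2(X_{j'}).
$$
By \textbf{(A2)}, $\E T\leq Cme_l^2$. From $T\leq S^2\leq S\max_jG_2(X_j)+T$ we get
$S\leq\max_jG_2(X_j)+\sqrt T$. Hence $S\leq R+Z+\sqrt T$, where
$$
R=Q(m^{-3})\leq m^{3/2}e_{3l},\qquad Z=\sum_{j\in J}(G(X_j)-R)_+,\qquad
\E Z\leq Cm^{-1/2}e_{3l}.
$$
Let $y=m^{3/2}e_l$. Since $(S-R-y)_+\leq Z+T/y$, we have
$$
\int_0^\infty\min\big(\alpha(2^l),\P(S>t)\big)dt
\leq\alpha(2^l)(R+y)+\E Z+\frac{\E T}y\leq Cm^{-1/2}(e_l+e_{3l}).
$$
It follows that
\begin{equation}\label{mixed}
\Cov(G_1(X_i),S)=\int_0^{\|G_1\|_\infty}\!\!\int_0^\infty
\Cov(\ind_{\{G_1(X_i)>u\}},\ind_{\{S>t\}})\,dt\,du\leq Ce_l(e_l+e_{3l}).
\end{equation}
After summation over $i$, the two kinds of mixed terms give the same total, by symmetry. By
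(\ref{pure}) and (\ref{mixed}), the pairs $(i,j)$ with $2^l\leq|j-i|<2^{l+1}$ contribute at
most $C|\Lambda|(e_l^2+e_{3l}^2)$ to the variance. The diagonal contributes at most
$|\Lambda|\,\|f\|_\infty\|G\|_2^2$. We conclude with (\ref{hardy}). \hfill$\square$

\medskip
\noindent{\em Proof of Lemma \ref{shapes}}. Let $m^*=\lceil(v+s)^{1/d}\rceil$. Then
\begin{equation}\label{size}
(m^*+1)^d\leq3^d(b^{-1}+s)=3^dn^d(s^{-2}+b/s),
\end{equation}
so that $m^*\leq n/2$ for large $s$. Put $\lambda_m=a(m)-a(m+1)$ for $m<m^*$ and
$\lambda_{m^*}=a(m^*)$. For $t\leq v+s$, we have
$\bar a(t)=\sum_{m\leq m^*}\lambda_m\ind_{\{t\leq m^d\}}$. Let $S_m=\{0,\dots,m\}^d$, and let
$\mathcal M$ be the set of those $m\leq m^*$ for which $m^d>v$ and $\lambda_m>0$. Integrating
over $(v,v+s)$, we get
$$
\delta b\leq\frac{I_a(v,s)}2\leq\sum_{m\in\mathcal M}\lambda_m\frac{\min(m^d,s)}2
\leq\sum_{m\in\mathcal M}\lambda_m|S_m|\rho_{S_m}=:T .
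$$
We take the shapes $S_m$, $m\in\mathcal M$, with the weights
$\pi_{S_m}=\lambda_m|S_m|\rho_{S_m}/T$. Then
$\pi_{S_m}p_{S_m}\rho_{S_m}=\lambda_m\delta b/T\leq\lambda_m$. As $\diam S_m=m$, this gives
$q(r)\leq a(r)$. The bound on $\omega^2$ comes from (\ref{omega}). Finally, by (\ref{size}),
$$
p_S\leq4b\max(1,|S|/s^2)\leq C(b+s^{-2}),
$$
which is at most $1/2$ for small $b$ and large $s$. \hfill$\square$

\medskip
\noindent{\em Proof of Lemma \ref{charfun}}. Put $\psi_i=\int e^{\ii tK_b/s}F_i$ and
$\chi=\int e^{\ii tK_b/s}(g_b-f)$. Since $K$ is bounded, $\psi_i=1+O(t/s)$ and
$\chi=\ii t\mu_b/s+O(t^2/s^2)$, where $\mu_b=\mu-\int K_bf$ belongs to $[\mu/2,\mu]$. For
$t_0$ small enough, we thus have
$$
w_i:=\chi/\psi_i=\frac{\ii t}s\big(\mu_b+O(t)\big).
$$

Condition on $(F_i,\eta_i)_{i\in\Lambda}$ and on the times of the leaves. For a leaf $\ell$
with shape $S$ and mark $e$, let $\zeta_\ell=\rho_S(e-p_S)$. Let $J_\ell$ be the set of the
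sites $i\in\Lambda$ which are attached to $\ell$ and satisfy $\eta_i=1$, and let
$\nu_\ell=|J_\ell|$. The marks being independent, the conditional characteristic function
equals
$$
\prod_{i\in\Lambda}\psi_i\ \prod_\ell\Theta_\ell,\qquad\text{where}\qquad
\Theta_\ell=1+\sum_{m\geq2}\E(\zeta_\ell^m)
\sum_{J\subset J_\ell,\,|J|=m}\ \prod_{i\in J}w_i .
$$
We have $|\E\zeta_\ell^m|\leq\rho_S^{m-2}\E\zeta_\ell^2$,
$\binom{\nu_\ell}m\leq\binom{\nu_\ell}2\nu_\ell^{m-2}$, $|w_i|\leq Ct/s$ and, by (\ref{param}),
$\nu_\ell\rho_S\leq s$. The terms with $m\geq3$ are therefore dominated by a geometric series
with ratio $Ct$, and
$$
\Theta_\ell=1-y_\ell\big(\mu_b^2+O(t)\big),\qquad
y_\ell=\binom{\nu_\ell}2p_S(1-p_S)\rho_S^2\,\frac{t^2}{s^2}\in[0,t^2].
$$
So $|\Theta_\ell|\leq\exp(-\mu^2y_\ell/8)$ if $t_0$ is small. Let
$$
T=s^{-2}\sum_\ell\nu_\ell(\nu_\ell-1)p_S\rho_S^2 ,
$$
where $S$ is the shape of $\ell$. Since $\nu_\ell p_S\rho_S^2\leq\delta b$ and
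$\sum_\ell\nu_\ell\leq n^d$, we have $T\leq\delta\leq1$. Using $p_S\leq1/2$ and decreasing
$t_0$ again, we obtain
\begin{equation}\label{leaves}
\prod_\ell|\Theta_\ell|\leq\exp(-\mu^2t^2T/32)\leq1-\mu^2t^2T/64 .
\end{equation}

At least $(n/2)^d$ leaves of each shape $S$ cover a subset of $\Lambda$. Two sites covered by
such a leaf are both attached to it with probability at least $\pi_S/(2|S|)$.
Independently, both have $\eta=1$ with probability at least $1/2$. Hence
$\E\nu_\ell(\nu_\ell-1)\geq\pi_S(|S|-1)/4\geq\pi_S|S|/8$ for these leaves, and
\begin{equation}\label{ET}
\E T\geq2^{-d-3}\delta .
\end{equation}

If $Y$ and $Y'$ are independent with density $F_i$, then
$|\psi_i|^2=\E\cos(t(K_b(Y)-K_b(Y'))/s)$. Take $t_0\leq\min(1,1/\|K\|_\infty)$. The inequality
$\cos y\leq1-y^2/2+y^4/24$ gives $|\psi_i|^2\leq1-(1-s^{-2})t^2s^{-2}\Var_{F_i}(K_b)$.
Consequently,
$$
\prod_{i\in\Lambda}|\psi_i|\leq e^{-(1-s^{-2})\Sigma t^2/2}
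\leq e^{-\sigma^2t^2/2}+|\Sigma-\sigma^2|+\sigma^2/s^2 .
$$
We multiply this bound by (\ref{leaves}), take expectations and use (\ref{ET}).
\hfill$\square$

\medskip
\noindent{\em Proof of Lemma \ref{structure}}. For a given $i$, at most one of the numbers
$\eta_i^{(k)}\zeta_i^{(k)}$ is positive, and it is at most $1/2$. By (\ref{H}), the series
$\sum_k|Z_i^{(k)}|$ is bounded by a constant, $\sum_kZ_i^{(k)}\leq3/4$, and
$Z_i^{(k)}\geq-h_k/(4C_0)$. The supports of the $g_{h_k}$ being disjoint, (\ref{C0}) gives
$$
F_i^*=\Big(1-\sum_kZ_i^{(k)}\Big)f+\sum_kZ_i^{(k)}g_{h_k}\geq\frac f4-\frac f4=0 ,
$$
and clearly $\int F_i^*=1$. This argument also applies to any partial sum of (\ref{field}),
with or without the variable $\zeta$ in its last term.

We may obtain $X_i$ by applying the quantile function of $F_i^*$ to a further independent
uniform variable. The field is then a shift-equivariant function of an i.i.d.\ field, so it
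is stationary and ergodic. Given the layers and correctors of index less than $k$, the
variable $Z_i^{(k)}$ is centered. Therefore $\E F_i^*=f$, and
$f_{0,u}(y,z)=\E F_0^*(y)F_u^*(z)$ is given by (\ref{joint}) with
$$
c_k(u)=\E\big(\eta_0^{(k)}\eta_u^{(k)}\big)
\big(\E\zeta_0^{(k)}\zeta_u^{(k)}+\E\xi_0^{(k)}\xi_u^{(k)}\big).
$$
The bound (\ref{tail}) follows from $\sum_kh_k|g_{h_k}-f|\leq\|g\|_\infty+\|f\|_\infty$.

Dropping the superscript $k$, we have $\E\xi_0\xi_u=\tau_k^2(L_k^2\P(A_0\cap A_u)-1)$. If
$0<|u|\leq k$, then $\P(A_0\cap A_u)=0$. Suppose that $|u|>k$. On the event
$A_0\cap A_u\cap\{U_0<U_u\}$, the variable $U_0$ is the smallest one in the union of the two
windows. This has probability at most $1/L_k$. It is also independent of $A_u$, which only
depends on the relative order of the other variables. By symmetry,
$\P(A_0\cap A_u)\leq2/L_k^2$. So $|\E\xi_0\xi_u|\leq\tau_k^2$ for every $u\neq0$.

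It remains to prove (\ref{mixing}). Let $A$ be a Borel set and let
$B\in\sigma(X_j\,;\,|j|\geq r)$. The conditional probability of $B$, given the layers and the
correctors, is a function $P\in[0,1]$ of $(F_j^*)_{|j|\geq r}$. By conditional independence,
$$
|\Cov(\ind_{\{X_0\in A\}},\ind_B)|=\Big|\sum_k\E\big(Z_0^{(k)}P\big)\int_A(g_{h_k}-f)\Big|
\leq\sum_k\big|\E\big(Z_0^{(k)}P\big)\big| .
$$
Condition on the times of the $k$th layer, and let $S$ be the shape of the leaf to which $0$
is attached. If $\diam S<r$, the mark of this leaf does not enter $\eta_0^{(k)}P$, and the
conditional mean of $\zeta_0^{(k)}\eta_0^{(k)}P$ is zero. Otherwise, this mean is at most
$p_S\rho_S$ in absolute value. Hence $|\E\zeta_0^{(k)}\eta_0^{(k)}P|\leq q_k(r)$. Similarly,
$\xi_0^{(k)}$ is centered and at least $-\tau_k$, so that
$|\E\xi_0^{(k)}\eta_0^{(k)}P|\leq\tau_k$. If $r>2k$, this expectation vanishes by
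independence. \hfill$\square$

\medskip
\noindent{\em Proof of Lemma \ref{failure}}. As $g$ has compact support in
$\R\setminus\{0\}$, the disjointness of the supports and (\ref{H}) hold when $(n_k)$ grows
fast enough. Let $\sigma^2=f(x)\int K^2$. Suppose that the first $k-1$ layers have been chosen,
and consider the random densities
$$
F_i=f+\sum_{l<k}Z_i^{(l)}(g_{h_l}-f)+\eta_i^{(k)}\xi_i^{(k)}(g_{h_k}-f).
$$
They form a stationary field with mean $f$. Their supremum norm and their range of
dependence are bounded by constants which do not depend on $n_k$. With $b=h_k$, the variables
$b^{-1}\Var_{F_i}(K_b)=b^{-1}\int K_b^2F_i+O(b)$ are therefore bounded and have a bounded range
of dependence, and their mean tends to $\sigma^2$ as $n_k\to\infty$. So their average $\Sigma$
over $\Lambda_{n_k}$ tends to $\sigma^2$ in $L^2$. We take $n_k$ so large that
$$
\E|\Sigma-\sigma^2|\leq1/k\qquad\text{and, for $k\geq2$,}\qquad h_k\leq2^{-k}n_{k-1}^{-d}.
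$$

The family $(F_i,\eta_i^{(k)})_i$ is independent of the $k$th layer, and
$\P(\eta_i^{(k)}=0)\leq1/4$ by (\ref{H}). Thus Lemma \ref{charfun} applies to the field built
from the first $k$ layers. Since $Z_0^{(l)}$ is centered and at least $-h_l/4$, the total
variation distance between the laws on $\Lambda_{n_k}$ of this field and of the complete one
is at most
$$
n_k^d\sum_{l>k}\E|Z_0^{(l)}|\leq n_k^d\sum_{l>k}h_l\leq2^{-k}.
$$
For the complete field, the characteristic function $\varphi_n$ of $s_n(f_n(x)-\E f_n(x))$
consequently satisfies
$$
\limsup_{k\to\infty}|\varphi_{n_k}(t_0)|\leq e^{-\sigma^2t_0^2/2}(1-c_1\delta t_0^2)
<e^{-\sigma^2t_0^2/2}.
$$
This rules out (\ref{limit}) at the point $x$. \hfill$\square$

\end{document}
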